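\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Pseudo-abelian varieties and Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\A{\mathbf{A}}
\def\F{\mathbf{F}}
\def\Ga{\mathbf{G}_a}
\def\Gm{\mathbf{G}_m}
\def\arrow{\rightarrow}
\DeclareMathOperator{\Ext}{Ext}
\def\m{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

Over a perfect field, the study of algebraic groups starts from
Chevalley's theorem, which says that a smooth connected group $G$ fits
into an exact sequence
$$1\arrow N\arrow G\arrow B\arrow 1$$
with $N$ smooth, connected and affine and $B$ an abelian variety
\cite{Conrad}. (Koll\'ar recently gave a short proof \cite{Kollar}.)
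Over an imperfect field one can still divide $G$ by its largest smooth
connected affine normal subgroup, but the quotient need not be proper.
Totaro gave a name to the quotients that arise \cite{Totaro}.

\begin{definition}
A smooth connected group over a field $k$ is a {\it pseudo-abelian
variety} if it has no smooth connected affine normal $k$-subgroup other
than the trivial one.
\end{definition}

His main theorem says that such a group $E$ is commutative, that it is
uniquely an extension of a unipotent group by an abelian variety $A$,
and that it has the form $(A\times H)/K$ with $H$ affine and $K$ finite
\cite[Theorem 2.1]{Totaro}. We give a short proof, in which Chevalley's
theorem is the only structure theorem used (Theorem \ref{structure}).

Here is the idea. Some Frobenius twist $E^{(q)}$ has a Chevalley
decomposition over $k$ itself. There is a homomorphism $V$ from
$E^{(q)}$ back to $E$ whose composite with Frobenius is multiplication
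by a power $n$ of the characteristic. By the very definition of a
pseudo-abelian variety, $V$ kills the affine part of $E^{(q)}$. So $nE$
is an abelian variety, and the theorem holds with
$$A=nE,\qquad H=E[n],\qquad K=A[n].$$

The proof in \cite{Totaro}, which incorporates a simplification by
Brion, obtains $A$ from Brion's theorem that a smooth connected group in
characteristic $p$ is an extension of an affine group by a semi-abelian
variety \cite[Proposition 2.2]{Brionanti}. That theorem rests on the
affinization theorem and the structure of anti-affine groups. The group
$H$ comes from Raynaud's version of Chevalley's theorem
\cite[Lemme IX.2.7]{Raynaud}, and unipotence comes from the structure of
commutative affine group schemes together with the fact that a smooth
connected affine group with no nontrivial $k$-torus is unipotent.
Milne's exposition proves commutativity and refers to Totaro for the
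rest \cite[Corollary 5.3 and section 6]{Milne}. The closest later
arguments that we know are those of Brion and Overkamp. Brion uses the
image and kernel of multiplication by a large integer to decompose
commutative groups in characteristic $p$, starting again from the
affinization theorem \cite[section 5.6]{Brionstructure},
\cite[Theorem 2.11]{Brionisogeny}. Overkamp shows that the affine part
of $E$ over the perfect closure is unipotent, by splitting off a torus
and descending it to $k$ with Grothendieck's theorem on maximal tori
\cite[section 3]{Overkamp}.

Our argument needs no anti-affine groups, no tori, and no decomposition
of commutative affine groups. Its ingredients are classical. Raynaud's
theorem is proved by pulling the affine part back along Frobenius (see
\cite[Theorem 5.1]{Milne}), and $V$ is essentially the Verschiebung. The
gain comes from pushing the affine part forward along $V$, since images
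of smooth groups are smooth while inverse images need not be. The proof
of commutativity is Totaro's.

We also shorten the proof of the second main result of \cite{Totaro}:
over an imperfect field of characteristic $p$, each smooth connected
commutative group killed by $p$ is the unipotent quotient of a
pseudo-abelian variety (Corollaries \ref{supersingular} and
\ref{ordinary}). Totaro constructs extensions of vector groups of
unbounded dimension, using a tower of Weil restrictions, once for
supersingular and once for ordinary elliptic curves. We show that one
extension of $\Ga$ is enough (Lemma \ref{reduction}). In the
supersingular case it is given by the equation $y^p=tx^p$.

\section{Notation}
\label{notation}

Group schemes are of finite type over a field $k$, whose separable and
algebraic closures are $k_s$ and $\overline{k}$. Kernels, images and
quotients are taken scheme-theoretically. For $G$ commutative, $nG$ and
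$G[n]$ denote the image and kernel of multiplication by $n$. A group
scheme is {\it unipotent} if it embeds in a group of upper triangular
matrices with ones on the diagonal; this can be checked over
$\overline{k}$ \cite[Exp.~XVII]{SGA3}.

We use the standard properties of quotients
\cite[Exp.~VIA, VIB]{SGA3}, \cite[section 1]{Milne}. Being smooth,
connected, affine or proper passes to quotient groups, and the first two
properties pass to extensions. If $N$ is an affine normal subgroup of
$G$, then $G\arrow G/N$ is an affine morphism. A group which is smooth,
connected, affine and proper is trivial. So there are no nonzero
homomorphisms from an abelian variety to an affine group scheme, or from
a smooth connected affine group to an abelian variety. We also need three
textbook facts.
\begin{enumerate}
\item[(a)] The commutator subgroup of a smooth connected group is smooth,
connected and normal \cite[Proposition VIB.7.1]{SGA3}.
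\item[(b)] Multiplication by $n\geq 1$ on an abelian variety is
surjective with finite kernel \cite[section 6]{Mumford}.
\item[(c)] A smooth subgroup of $GL(m)$ whose $\overline{k}$-points are
unipotent matrices is unipotent \cite[Theorem 4.8]{Borel}.
\end{enumerate}

Suppose that $k$ has characteristic $p>0$, and let $q$ be a power of
$p$. Write $G^{(q)}$ for the base change of $G$ along $k\arrow k$,
$a\mapsto a^q$. For $G$ smooth, the relative Frobenius
$F\colon G\arrow G^{(q)}$ is a finite surjective homomorphism whose
kernel is supported at the origin, and $G^{(q)}=G/\ker(F)$
\cite[Exp.~VIIA]{SGA3}.

For $G$ smooth and connected, apply Chevalley's theorem over the perfect
field $\bigcup_q k^{1/q}$. The affine subgroup it provides is cut out by
finitely many equations, so it is defined over $k^{1/q}$ for some $q$.
The isomorphism $k^{1/q}\arrow k$, $a\mapsto a^q$, carries $G_{k^{1/q}}$
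to $G^{(q)}$. Thus, for this $q$, there is an exact sequence {\it over
$k$},
\begin{equation}
\label{twist}
1\arrow N\arrow G^{(q)}\arrow B\arrow 1,
\end{equation}
with $N$ smooth, connected and affine and $B$ an abelian variety. (These
properties of $N$ and $B$ can be checked after a field extension.)

\section{Structure of pseudo-abelian varieties}

\begin{theorem}[Totaro]
\label{structure}
Let $E$ be a pseudo-abelian variety over a field $k$.

(1) The group $E$ is commutative.

(2) There is exactly one abelian subvariety $A\subset E$ such that
$U=E/A$ is unipotent. The group $U$ is smooth, connected and commutative.

(3) We have $E\cong (A\times H)/K$ and $U\cong H/K$, where $H$ is a
commutative affine $k$-group scheme and $K$ is a finite $k$-group scheme
embedded in both $A$ and $H$.

In fact, for a suitable $n\geq 1$ we can take $A=nE$, $H=E[n]$ and
$K=A[n]$.
\end{theorem}

\begin{proof}
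In characteristic zero, $E$ is an abelian variety by Chevalley's theorem,
and we take $n=1$. In characteristic $p$, choose a sequence (\ref{twist})
for $G=E$, and let $\pi$ be the composite
$$E\stackrel{F}{\longrightarrow} E^{(q)}\longrightarrow B.$$
This is an affine morphism, as $F$ is finite and $N$ is affine. The
commutator subgroup of $E$ lies in $\ker(\pi)$, and hence is affine. By
(a) and the hypothesis on $E$, it is trivial. This proves (1).

Let $\m$ be the maximal ideal of the Artin local ring $O(\ker(F))$.
Multiplication by $p$ has derivative zero, so it pulls $\m$ back into
$\m^2$. As $\m$ is nilpotent, some power $n$ of $p$ kills $\ker(F)$.
Therefore multiplication by $n$ on $E$ factors as
$$E\stackrel{F}{\longrightarrow} E^{(q)}\stackrel{V}{\longrightarrow} E.$$
The image $V(N)$ is a smooth connected affine subgroup of $E$, normal by
(1), and so $V(N)=0$. Hence $A:=nE=V(E^{(q)})$ is a quotient of $B$. So
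$A$ is an abelian variety.

The group $H:=E[n]$ is closed in $\pi^{-1}(B[n])$, and $B[n]$ is finite
by (b). So $H$ is affine. By (b) again, $K:=A\cap H=A[n]$ is finite and
$nA=A=nE$, which means that $E=A+H$. Thus $E\cong (A\times H)/K$, with
$K$ embedded antidiagonally, and $U:=E/A\cong H/K$. This proves (3).

As a quotient of $E$, the group $U$ is smooth, connected and commutative.
As a quotient of $H$, it is affine and killed by $n$. Embed $U$ in some
$GL(m)$. Since $n$ is a power of $p$, each $g\in U(\overline{k})$
satisfies $(g-1)^n=g^n-1=0$, and so $U$ is unipotent by (c). Finally, if
$A'\subset E$ is another abelian subvariety with $E/A'$ unipotent, then
the homomorphisms $A\arrow E/A'$ and $A'\arrow E/A$ are zero because
their targets are affine. So $A'=A$, proving (2).
\end{proof}

\begin{remark}
No proof of Theorem \ref{structure} can avoid Chevalley's theorem, or
something that implies it. Indeed, for $k$ perfect, the reduced identity
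component of $H$ is a smooth connected affine subgroup of $E$. So (3)
forces $H$ to be finite and $E$ to equal $A$. Applied to the quotient of
a smooth connected group by its largest smooth connected affine normal
subgroup, this gives back Chevalley's theorem.
\end{remark}

\section{Prescribing the unipotent quotient: supersingular case}

This section reduces the construction of pseudo-abelian varieties with a
given quotient killed by $p$ to the case of $\Ga$. The point is that,
over an imperfect field, a vector group of any dimension has a
homomorphism to $\Ga$ which is injective on $k_s$-points. Polynomials of
the kind we use are familiar from Tits's theory of wound groups
\cite[Appendix B]{CGP}. The passage from $H$ to $E$ at the end of the
following proof is the argument of \cite[Lemma 6.2]{Totaro}.

\begin{lemma}
\label{reduction}
Let $A$ be an abelian variety over an imperfect field $k$ of
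characteristic $p$, and let $K\subset A$ be a finite subgroup scheme.
Suppose that there is a commutative extension
$$1\arrow K\arrow H_0\arrow \Ga\arrow 1$$
with $H_0(k_s)$ trivial. Then, for each smooth connected commutative
$k$-group $U$ killed by $p$, some extension of $U$ by $A$ is a
pseudo-abelian variety.
\end{lemma}

\begin{proof}
The group $U$ is affine, by Chevalley's theorem over $\overline{k}$ and
(b). A smooth commutative affine group killed by $p$ over an infinite
field embeds in $(\Ga)^m$ for some $m$ \cite[Proposition B.1.13]{CGP}.
Choose such an embedding of $U$, an element $t\in k-k^p$, and a power
$q\geq m$ of $p$. Define a homomorphism $\varphi\colon U\arrow\Ga$ by
$$\varphi(x_0,\ldots,x_{m-1})=x_0^q+tx_1^q+\cdots+t^{m-1}x_{m-1}^q.$$
Since $t$ is not a $p$th power in $k_s$, the element $w=t^{1/q}$ has
degree $q$ over $k_s$. As $\varphi(x)=(\sum x_iw^i)^q$, it follows that
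$\varphi$ is injective on $U(k_s)$. So the pullback
$H=U\times_{\Ga}H_0$ is a commutative extension of $U$ by $K$ with
$H(k_s)$ trivial.

Let $E=(A\times H)/K$. This is an extension of $U$ by $A$, and hence is
smooth and connected. It contains $H$, and $E/H=A/K$ is an abelian
variety. So any smooth connected affine subgroup $S$ of $E$ lies in $H$,
and $S(k_s)$ is trivial. The $k_s$-points of a smooth $k$-scheme are
dense, and so $S$ is trivial.
\end{proof}

\begin{corollary}[{\cite[Corollary 6.5]{Totaro}}]
\label{supersingular}
Let $k$ be an imperfect field of characteristic $p$, let $A$ be a
supersingular elliptic curve over $k$, and let $U$ be a smooth connected
commutative $k$-group killed by $p$. Then some extension of $U$ by $A$ is
a pseudo-abelian variety.
\end{corollary}

\begin{proof}
The Frobenius kernel of $A$ is $\alpha_p=\{y\in\Ga: y^p=0\}$. Choose
$t\in k-k^p$, and let
$$H_0=\{(x,y)\in(\Ga)^2: y^p=tx^p\}.$$
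Projection to $x$ makes $H_0$ an extension of $\Ga$ by $\alpha_p$. Its
only $k_s$-point is the origin, since $t$ is not a $p$th power in $k_s$.
Now apply Lemma \ref{reduction}.
\end{proof}

There is a supersingular elliptic curve over $\F_p$ for every $p$
\cite[Theorem 4.1]{Waterhouse}. So every such $U$, over every imperfect
field, is the unipotent quotient of a pseudo-abelian variety.

\section{Prescribing the unipotent quotient: ordinary case}

For ordinary elliptic curves we start from the same group as Totaro, the
Weil restriction of $\mu_p$ along a purely inseparable extension of
degree $p$ \cite[Lemma 7.1]{Totaro}. He analyzes it through Oesterl\'e's
description of a quotient of the Weil restriction of $\Gm$
\cite[Proposition VI.5.3]{Oesterle}. It is quicker to apply the
logarithmic derivative, which underlies that description, directly. Its
kernel consists of eigenvectors of a diagonal operator.

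\begin{lemma}
\label{log}
Let $k$ be a field of characteristic $p>0$, and let $K$ be a commutative
$k$-group scheme, killed by $p$, which is a nonsplit extension of $\Z/p$
by $\mu_p$. Then $k$ is imperfect, and there is a commutative extension
$H_0$ of $\Ga$ by $K$ with $H_0(k_s)$ trivial.
\end{lemma}

\begin{proof}
Among fppf sheaves of $\F_p$-vector spaces, $\Z/p$ is free of rank one,
and so $\Ext^1(\Z/p,\mu_p)=H^1(k,\mu_p)$. That is, a commutative
extension of $\Z/p$ by $\mu_p$ which is killed by $p$ is determined by
its fiber over $1$, as a $\mu_p$-torsor. By Kummer theory, the fiber of
$K$ is $\{a: ta^p=1\}$ for some $t\in k^*$. Since $K$ is not split, $t$
is not a $p$th power.

For a $k$-algebra $R$, let $R'=R[u]/(u^p-t)$, and define
$$M(R)=\{z\in R': z^p=1\}.$$
Writing $z=\sum_{i=0}^{p-1}a_iu^i$ identifies the group scheme $M$ with
the hypersurface $\sum t^ia_i^p=1$ in $\A^p$, and so $M$ has dimension
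$p-1$. The group $M(k_s)$ is trivial, because $k_s[u]/(u^p-t)$ is a field
of characteristic $p$.

The $R$-linear derivation $\theta=u\,d/du$ of $R'$ satisfies
$\theta(u^i)=iu^i$. Sending $z$ to the class of $\theta(z)/z$ in
$R'/R\cong R^{p-1}$ defines a homomorphism
$$\delta\colon M\arrow(\Ga)^{p-1}.$$
To find its kernel, let $R$ be local, and suppose that $z\in M(R)$
satisfies $\theta(z)=cz$ with $c\in R$. This says that $(j-c)a_j=0$ for
all $j$. Some $a_i$ is a unit, so $c=i$, and then $a_j=0$ for $j\neq i$.
Therefore, as a scheme,
$$\ker(\delta)=\coprod_{i=0}^{p-1}\{au^i: t^ia^p=1\}.$$
This group is killed by $p$, and the index $i$ makes it an extension of
$\Z/p$ by $\mu_p$ whose fiber over $1$ is $\{a:ta^p=1\}$. So
$\ker(\delta)\cong K$. In particular the kernel is finite, and so
$\delta$ is surjective by comparing dimensions. Take $H_0$ to be the
inverse image of a coordinate axis $\Ga\subset(\Ga)^{p-1}$.
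\end{proof}

\begin{corollary}[{\cite[Corollary 7.3]{Totaro}}]
\label{ordinary}
Let $k$ be a field of characteristic $p>0$, and let $A$ be an ordinary
elliptic curve over $k$ which has no model over $k^p$ and for which the
identity component of $A[p]$ is isomorphic to $\mu_p$. Let $U$ be a
smooth connected commutative $k$-group killed by $p$. Then some extension
of $U$ by $A$ is a pseudo-abelian variety.
\end{corollary}

\begin{proof}
The Weil pairing makes $A[p]$ its own Cartier dual
\cite[section 2.8]{KM}, and so $A[p]/\mu_p\cong\Z/p$. By Lemmas
\ref{reduction} and \ref{log}, it is enough to check that this extension
is not split. The argument for that is standard; compare
\cite[Proposition 12.2.7]{KM} and \cite[Lemma 7.2]{Totaro}. A splitting
would give an \'etale isogeny $A\arrow C=A/(\Z/p)$ of degree $p$. Its
composite with the dual isogeny $C\arrow A$ is multiplication by $p$, so
the dual isogeny has derivative zero. Having degree $p$, it has the same
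kernel as the Frobenius of $C$. Then $A\cong C^{(p)}$ has a Weierstrass
equation with coefficients in $k^p$, contrary to our assumption.
\end{proof}

\end{document}
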